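# Random Electrical Networks on Complete Graphs: A Short Proof via Foster's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the edges of $K_{n+2}$ conduct independently with probability $\gamma(n)/n$, and give the conducting edges independent resistances with an arbitrary distribution $F$ on $[0,\infty)$. Grimmett and Kesten showed that, if $\gamma(n)\to\gamma>1$, the effective resistance between two given vertices converges in distribution to the sum of the resistances of two independent Poisson family trees. We give a short proof. Shortcircuiting bounds the resistance from below by this sum, and Foster's theorem shows that a strictly increasing function of the two quantities has asymptotically the same mean. No truncation is needed, and $F$ may have an atom at $0$. The cases $\gamma\le1$ and $\gamma=\infty$ are covered as well.

## 1. Introduction

Let $F$ be a distribution function on $[0,\infty)$ and let $0\le\gamma(n)\le n$. The edges $e$ of the complete graph $K_{n+2}$ on $\{0,1,\dots,n,\infty\}$ receive independent resistances $r(e)$, with

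$$
\mathbb P\{r(e)\le x\}=\frac{\gamma(n)}nF(x)\quad(0\le x<\infty),\qquad \mathbb P\{r(e)=\infty\}=1-\frac{\gamma(n)}n. \tag{1.1}
$$

Write $R_n$ for the effective resistance between the vertices $0$ and $\infty$. Grimmett and Kesten (1984) stated the two theorems below, and their proofs appear in Grimmett and Kesten (2001). We keep their numbering.

**Theorem 2.** *If $\gamma(n)\to\gamma\le1$, then $\mathbb P\{R_n=\infty\}\to1$.*

The main theorem concerns $\gamma>1$. Let $T=T^\gamma$ be the family tree of a Bienaymé–Galton–Watson process with one ancestor and Poisson($\gamma$) offspring, and let $q(\gamma)$ be the probability that $T$ is finite. Give the edges of $T$ independent resistances with distribution $F$. Let $T_k$ be the $k$th generation and $T_{[k]}$ the subtree spanned by generations $0,\dots,k$. Let $R(T_{[k]})$ be the resistance in $T_{[k]}$ between the root and the shortcircuited set $T_k$; it is $\infty$ if $T_k=\emptyset$. These resistances increase with $k$, and their limit is denoted by $R(T)$.

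**Theorem 3.** *If $\gamma(n)\to\gamma\in(1,\infty)$, then $R_n$ converges in distribution on $[0,\infty]$ to $R'+R''$, where $R'$ and $R''$ are independent copies of $R(T^\gamma)$. Moreover,*

$$
\lim_{n\to\infty}\mathbb P\{R_n=\infty\}=\mathbb P\{R'+R''=\infty\}=2q(\gamma)-q(\gamma)^2<1. \tag{1.2}
$$

**Remark.** The neighbourhoods of $0$ and $\infty$ look like two independent copies of $T$, and shortcircuiting everything else shows that $R_n$ is asymptotically at least $R'+R''$. The difficulty is the opposite inequality. Grimmett and Kesten obtain it by growing the trees to a depth of order $\log n$, finding many connections between them, and showing by random walk estimates that the potential is almost constant far from the roots. They then remove three truncations, the last by means of a continuity theorem for $R(T)$.

Here the opposite inequality comes from a single expectation. Put

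$$
\varphi(x)=\int_{(0,\infty)}\frac{x}{x+r}\,dF(r),\qquad 0\le x\le\infty, \tag{1.3}
$$

where the integrand is $1$ when $x=\infty$. Foster's theorem evaluates a sum of effective resistances over the edges of any finite network. In $K_{n+2}$ every pair of vertices is an edge, and all pairs are alike. The theorem therefore expresses $\mathbb E\varphi(R_n)$, up to a negligible error, through a count of connected components. A short calculation on the tree shows that the limit is $\mathbb E\varphi(R'+R'')$. Since $\varphi$ is strictly increasing (unless $F(0)=1$), the lower bound must be sharp.

The idea of combining a one-sided bound with an exact mean is not new. The closest earlier result is Proposition 7.1 of Aldous and Lyons (2007), that uniform spanning trees of locally convergent finite networks converge to the wired spanning forest. It rests on a stochastic domination and on the fact that the mean degree in that forest is $2$. Lemma 2 below is an explicit counterpart of this fact which allows finite trees and zero resistances. Nachmias and Peres (2022, Section 3) combine Foster's theorem with a shortcircuiting bound to find the resistance across a typical edge in a regular graph of high degree, and Kúsz (2026) treats weighted networks. The limiting number of components computed below goes back to Erdős and Rényi (1960). What is added here is the application of this idea to the law of $R_n$, for every $F$. None of the results just mentioned is assumed. We use only the elementary laws of electrical networks, Foster's theorem (whose proof we recall), and the equation for the extinction probability.

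## 2. Preliminaries

Let $H$ be a finite graph, possibly with loops and multiple edges, carrying resistances $r(e)\in[0,\infty)$. Effective resistances are defined after contracting the edges of zero resistance. Equivalently, the resistance between two vertices is the least energy $\sum_e r(e)\theta(e)^2$ of a unit flow $\theta$ between them, and is $\infty$ if there is no such flow. The series and parallel laws hold with the conventions $1/0=\infty$ and $1/\infty=0$. So does the monotonicity law: effective resistances cannot increase when vertices are shortcircuited, edges are added, or edge resistances are lowered. See Lyons and Peres (2016), Ch. 2.

Let $\kappa(H)$ be the number of components of $H$. Suppose first that all $r(e)>0$, and let $R_{\rm eff}(e)$ be the effective resistance between the endpoints of $e$. The theorem of Foster (1949) states that

$$
\sum_e\frac{R_{\rm eff}(e)}{r(e)}=\#\{\text{vertices of }H\}-\kappa(H). \tag{2.1}
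$$

Indeed, let $u_e$ be the difference of the indicator vectors of the endpoints of $e$. Let $L=\sum_e r(e)^{-1}u_eu_e^{\mathsf T}$ be the Laplacian and $L^+$ its pseudoinverse. Then $R_{\rm eff}(e)=u_e^{\mathsf T}L^+u_e$, so the left side of (2.1) is $\operatorname{tr}(L^+L)=\operatorname{rank}L$, which is the right side.

Now allow zero resistances. Let $H_0$ consist of all the vertices of $H$ and its edges of zero resistance. Contracting these edges leaves $\kappa(H_0)$ vertices and $\kappa(H)$ components. Let $\rho(e)$ be the resistance between the endpoints of $e$ when $e$ itself is removed. For $r(e)>0$ the parallel law gives $R_{\rm eff}(e)/r(e)=\rho(e)/(\rho(e)+r(e))$, read as $1$ if $\rho(e)=\infty$. Hence (2.1), applied to the contracted network, becomes

$$
\sum_{e:\,r(e)>0}\frac{\rho(e)}{\rho(e)+r(e)}=\kappa(H_0)-\kappa(H). \tag{2.2}
$$

We turn to the branching process. For $\lambda\ge0$, the roots in $[0,1]$ of

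$$
x=e^{-\lambda(1-x)} \tag{2.3}
$$

are $q(\lambda)$ and $1$, and $q(\lambda)<1$ exactly when $\lambda>1$ (Harris (1963), Ch. I.6). Write $|T|$ for the number of vertices of $T$, and set

$$
h_\lambda(x)=x-\tfrac12\lambda x^2 .
$$

**Lemma 1.** *Let $\lambda\ge0$ and $q=q(\lambda)$. Then $\mathbb E\,|T^\lambda|^{-1}=h_\lambda(q)$. If $\lambda>1$, then $h_\lambda(q)>h_\lambda(1)$.*

*Proof.* As $s$ runs through $(0,1)$, the function $g(s)=\mathbb E\,s^{|T^\lambda|}$ increases from $0$ to $q$. Conditioning on the first generation gives $g=se^{-\lambda(1-g)}$, so that $ds/s=(g^{-1}-\lambda)\,dg$. Therefore

$$
\mathbb E\,|T^\lambda|^{-1}=\int_0^1g(s)\,\frac{ds}s=\int_0^q(1-\lambda g)\,dg=h_\lambda(q).
$$

If $\lambda>1$, then (2.3) and the strict convexity of $1/x$ give

$$
\lambda(1-q)=\int_q^1\frac{dx}x>\frac{2(1-q)}{1+q}.
$$

Thus $h_\lambda(q)-h_\lambda(1)=(1-q)\{\tfrac12\lambda(1+q)-1\}>0$. ∎

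From now on $T'$ and $T''$ are independent copies of the network $T=T^\gamma$, and

$$
R'=R(T'),\qquad R''=R(T''),\qquad S=R'+R'',\qquad \gamma_0=\gamma F(0).
$$

We do not assume that an infinite tree $T$ has finite resistance. This will come out of the proof of Theorem 3.

**Lemma 2.** *The probability $a=\mathbb P\{R(T)=\infty\}$ is either $q(\gamma)$ or $1$, and*

$$
\frac\gamma2\,\mathbb E\varphi(S)=h_{\gamma_0}(q(\gamma_0))-h_\gamma(a). \tag{2.4}
$$

*Proof.* Let $N$ be the number of children of the root, $r_i$ the resistance of the edge to the $i$th child, and $T(i)$ the tree rooted at that child. Apply the series and parallel laws to $T_{[k]}$ and let $k\to\infty$. This gives

$$
\frac1{R(T)}=\sum_{i=1}^Nc_i,\qquad\text{where } c_i=\frac1{r_i+R(T(i))}. \tag{2.5}
$$

The $c_i$ are independent and identically distributed, and independent of $N$.

By (2.5), $R(T)=\infty$ exactly when every $R(T(i))$ is infinite. So $a$ solves (2.3) with $\lambda=\gamma$, which is the first assertion. Likewise $R(T)=0$ exactly when $r_i=R(T(i))=0$ for some $i$. So $b=\mathbb P\{R(T)>0\}$ solves (2.3) with $\lambda=\gamma_0$. The vertices joined to the root by paths of zero resistance form a copy of $T^{\gamma_0}$, and $R(T)=0$ if this tree is infinite. Hence $b\le q(\gamma_0)$, and therefore $b=q(\gamma_0)$.

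Define $w(x,y)=x/(x+y)$ if $0<x+y<\infty$, and $w(x,y)=0$ otherwise. By (2.5),

$$
\sum_{i=1}^N w\Big(c_i,\sum_{j\ne i}c_j\Big)=\mathbf 1\{0<R(T)<\infty\}.
$$

Take expectations and use the Poisson identity $k\,\mathbb P\{N=k\}=\gamma\,\mathbb P\{N=k-1\}$. With $r$ distributed according to $F$ and independent of $(R',R'')$, we obtain

$$
b-a=\gamma\,\mathbb EW,\qquad\text{where } W=w\Big(\frac1{r+R''},\frac1{R'}\Big). \tag{2.6}
$$

Let $W^*$ be obtained from $W$ by interchanging $R'$ and $R''$, so that $\mathbb EW^*=\mathbb EW$.

If $r=0$, then $W+W^*$ is the indicator of the event that $R'$ and $R''$ are both positive and not both infinite. This event has probability $b^2-a^2$.

If $r>0$, then

$$
W+W^*=\frac S{S+r}-\mathbf 1\{R'=R''=\infty\}.
$$

Indeed, when $R'$ and $R''$ are finite, $W=R'/(S+r)$ and $W^*=R''/(S+r)$. When exactly one of them is infinite, one of $W,W^*$ is $1$ and the other is $0$. When both are infinite, $W=W^*=0$.

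Substituting the two cases into (2.6) yields

$$
2(b-a)=\gamma_0(b^2-a^2)+\gamma\,\mathbb E\varphi(S)-(\gamma-\gamma_0)a^2 .
$$

Since $b=q(\gamma_0)$, this rearranges to (2.4). ∎

## 3. Proofs of Theorems 2 and 3

Let $G$ be the network formed by the $n+2$ vertices and the edges of finite resistance. Let $B_k$ consist of $0$, $\infty$ and all edges of $G$ having an endpoint at graph distance less than $k$ from $\{0,\infty\}$. The next lemma is the familiar local approximation by a branching process. No rate of growth is required of $k_n$.

**Lemma 3.** *Let $\gamma(n)\to\gamma\in[0,\infty)$. There are integers $k_n\to\infty$ and, for each $n$, a coupling of $G$ with $(T',T'')$, such that the following event $A_n$ has probability tending to $1$: the network $B_{k_n}$ is the disjoint union of copies of $T'_{[k_n]}$ and $T''_{[k_n]}$, rooted at $0$ and $\infty$. On $A_n$,*

$$
R_n\ge S_n:=R(T'_{[k_n]})+R(T''_{[k_n]}). \tag{3.1}
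$$

*Furthermore,*

$$
\frac{\mathbb E\kappa(G)}{n+2}\to h_\gamma(q(\gamma)). \tag{3.2}
$$

*Proof.* Fix $k$ and explore $B_k$ breadth first from $0$ and $\infty$. At each step, reveal the unexamined edges at one vertex. If $j$ vertices have been found so far, the number of new neighbours is binomial with parameters $n+2-j$ and $\gamma(n)/n$. The probability of revealing an edge of $G$ to a vertex already found is at most $j\gamma(n)/n$. For fixed $j$, the binomial law tends to Poisson($\gamma$) and this probability tends to $0$.

Consequently, for any two finite ordered trees $t',t''$ of height at most $k$, the probability that the exploration yields their disjoint union tends to $\mathbb P\{T'_{[k]}=t'\}\,\mathbb P\{T''_{[k]}=t''\}$. These limits sum to $1$, so the convergence holds in total variation. Given the graphs, the resistances are independent with distribution $F$ in both models. This provides the coupling for each fixed $k$, and hence for $k=k_n$ tending to infinity slowly enough.

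On $A_n$, shortcircuit all vertices at distance at least $k_n$ from $\{0,\infty\}$. Every edge outside $B_{k_n}$ becomes a loop, and the two truncated trees are left in series. Monotonicity gives (3.1).

Finally, let $C$ be the component of $0$ in $G$. Summing reciprocal component sizes over all vertices gives $\kappa(G)$, so by symmetry $\mathbb E\kappa(G)=(n+2)\,\mathbb E|C|^{-1}$. On $A_n$, either $|C|=|T'|$ or both exceed $k_n$. Thus $\mathbb E|C|^{-1}\to\mathbb E|T'|^{-1}$, and (3.2) follows from Lemma 1. ∎

*Proof of Theorem 2.* By (3.1), $R_n=\infty$ on $A_n$ whenever $T'_{k_n}$ or $T''_{k_n}$ is empty. Hence, for every finite $\gamma$,

$$
\liminf_{n\to\infty}\mathbb P\{R_n=\infty\}\ge1-(1-q(\gamma))^2. \tag{3.3}
$$

For $\gamma\le1$ the right side is $1$. ∎

We now apply Foster's theorem to $G$. Let $G_0$ be the spanning subgraph of edges of zero resistance. Let $R_n^*$ be the resistance between $0$ and $\infty$ when the edge joining them is removed.

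**Lemma 4.** *For every $n\ge1$,*

$$
\frac{n+1}{2n}\,\gamma(n)\,\mathbb E\varphi(R_n^*)=\frac{\mathbb E\kappa(G_0)-\mathbb E\kappa(G)}{n+2}. \tag{3.4}
$$

*If $\gamma(n)\to\gamma<\infty$, then*

$$
\frac\gamma2\,\mathbb E\varphi(R_n)\to h_{\gamma_0}(q(\gamma_0))-h_\gamma(q(\gamma)). \tag{3.5}
$$

*Proof.* For each edge $e$ of $K_{n+2}$, the resistance $\rho(e)$ between its endpoints in $G\setminus\{e\}$ is independent of $r(e)$ and is distributed as $R_n^*$. By (1.1) and (1.3),

$$
\mathbb E\Big[\frac{\rho(e)}{\rho(e)+r(e)};\ 0<r(e)<\infty\Big]=\frac{\gamma(n)}n\,\mathbb E\varphi(R_n^*).
$$

Summing over the $\binom{n+2}2$ edges and using (2.2) gives (3.4).

For (3.5), note that $0\le\varphi\le1$ and $\mathbb P\{R_n\ne R_n^*\}\le\gamma(n)/n\to0$. The graph $G_0$ is a random graph of the same kind as $G$, with $\gamma(n)F(0)$ in place of $\gamma(n)$. So (3.2) applies to both terms on the right of (3.4). ∎

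*Proof of Theorem 3.* Write $q=q(\gamma)$. In the coupling of Lemma 3, put

$$
D_n=\varphi(R_n)-\varphi(S).
$$

The function $\varphi$ is continuous and non-decreasing on $[0,\infty]$, with values in $[0,1]$. By (3.1) and bounded convergence, the negative part of $D_n$ satisfies

$$
\mathbb ED_n^-\le\mathbb P(A_n^c)+\mathbb E\varphi(S)-\mathbb E\varphi(S_n)\to0. \tag{3.6}
$$

On the other hand, subtracting (2.4) from (3.5) gives

$$
\frac\gamma2\,\mathbb ED_n\to h_\gamma(a)-h_\gamma(q). \tag{3.7}
$$

By (3.6) this limit is non-negative. Since $\gamma>1$, Lemma 1 rules out $a=1$, and so $a=q$ by Lemma 2. Therefore $\mathbb P\{S=\infty\}=2q-q^2$, and the limit in (3.7) is $0$. It follows that

$$
\mathbb E|\varphi(R_n)-\varphi(S)|=\mathbb ED_n+2\,\mathbb ED_n^-\to0 .
$$

Suppose that $F(0)<1$. Then $\varphi$ is strictly increasing, and is a homeomorphism of $[0,\infty]$ onto $[0,1-F(0)]$. Hence $R_n$ converges in distribution to $S$. Since $\{\infty\}$ is closed, $\limsup\mathbb P\{R_n=\infty\}\le\mathbb P\{S=\infty\}=2q-q^2$. Together with (3.3), this proves (1.2).

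Suppose finally that $F(0)=1$. Then $R_n$ and $S$ take only the values $0$ and $\infty$, so it suffices to show that $\mathbb P\{R_n=\infty\}\to2q-q^2$. This is the probability that $0$ and $\infty$ lie in different components of $G$, which does not depend on $F$. Its limit was found in the preceding paragraph. ∎

## 4. The case $\gamma(n)\to\infty$

The identity (3.4) also gives a short proof of Theorem 1 of Grimmett and Kesten (1984). Let $m=\int_{[0,\infty)}r^{-1}\,dF(r)\in(0,\infty]$.

**Theorem 1.** *If $\gamma(n)\to\infty$, then $\gamma(n)R_n\to2/m$ in probability.*

*Proof.* Assume first that $m<\infty$, so that $F(0)=0$. Let $c$ be the conductance of the edge between $0$ and $\infty$. Let $\Sigma_0$ and $\Sigma_\infty$ be the total conductances of the edges joining $0$ and $\infty$, respectively, to $\{1,\dots,n\}$. Shortcircuiting $\{1,\dots,n\}$ gives

$$
R_n^{-1}\le c+\big(\Sigma_0^{-1}+\Sigma_\infty^{-1}\big)^{-1}.
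$$

We have $\mathbb Ec/\gamma(n)=m/n\to0$. Each of $\Sigma_0,\Sigma_\infty$ is a sum of a binomial$(n,\gamma(n)/n)$ number of independent copies of a variable of mean $m$. By the law of large numbers, $\Sigma_0/\gamma(n)$ and $\Sigma_\infty/\gamma(n)$ tend to $m$ in probability. Fix $K>2/m$ and put $Y_n=\min\{\gamma(n)R_n,K\}$. It follows that

$$
\mathbb E\,(Y_n-2/m)^-\to0. \tag{4.1}
$$

Since $R_n\le R_n^*$ and $\kappa(G_0)\le n+2$, (3.4) gives $\gamma(n)\,\mathbb E\varphi(R_n)\le2$. Also

$$
\gamma(n)\varphi(R_n)\ge\gamma(n)\,\varphi\Big(\frac{Y_n}{\gamma(n)}\Big)\ge Y_n\int\frac{dF(r)}{K/\gamma(n)+r},
$$

and the last integral tends to $m$. Hence $\limsup\mathbb EY_n\le2/m$. Together with (4.1), this shows that $\mathbb E|Y_n-2/m|\to0$. As $K>2/m$, the theorem follows in this case.

If $m=\infty$, add $\varepsilon>0$ to every resistance. This can only increase $R_n$, and it replaces $m$ by $\int(r+\varepsilon)^{-1}dF(r)$, which is finite and tends to $\infty$ as $\varepsilon\downarrow0$. The case already proved now shows that $\gamma(n)R_n\to0$ in probability. ∎
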